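\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\Laz}{\mathbf{Laz}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
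\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tr}{\triangleright}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[The exact range of the Lazard correspondence]{The exact range of the Lazard correspondence for post-Lie rings and skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We prove that skew braces of order dividing $p^k$ and left nilpotent post-Lie rings of order dividing $p^k$ on a nilpotent Lie ring form equivalent categories if and only if $k\leq p$. The same holds for braces and left nilpotent pre-Lie rings. This extends a correspondence of Trappeniers, valid for $k<p$, to its optimal range. More generally, we obtain a correspondence in every order $p^n$ when the $L$-nilpotency class is at most $p$ and the multiplicative group has class less than $p$. The main tool is a Lazard correspondence in class $p$ for nilpotent products of two factors.
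\end{abstract}
\maketitle

\section{Introduction}
Lazard's correspondence \cite{Lazard} identifies finite $p$-groups of nilpotency class less than $p$ with Lie rings of $p$-power order and class less than $p$. A non-trivial bound on the class comes for free from the order, and so the correspondence covers every group of order at most $p^p$. In this paper we determine the range of orders in which skew braces admit a correspondence of this kind.

On the Lie side the relevant objects are those introduced by Vallette \cite{Vallette}. A \emph{post-Lie ring} is a Lie ring $\fa$ with a biadditive product $\tr$ such that every left multiplication $\cL_x\colon y\mapsto x\tr y$ is a derivation of $\fa$ and
\[
[\cL_x,\cL_y]=\cL_{\{x,y\}},\qquad\text{where } \{x,y\}=[x,y]+x\tr y-y\tr x.
\]
The bracket $\{-,-\}$ defines a second Lie ring $\fa^\circ$ on the same additive group. We speak of a \emph{pre-Lie ring} if $\fa$ is abelian, and we call $(\fa,\tr)$ \emph{left nilpotent} if all sufficiently long products of left multiplications vanish.

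On the group side we have the braces of Rump \cite{Rump07} and the skew braces of Guarnieri and Vendramin \cite{GV}. A \emph{skew brace} is a set $A$ with two group operations satisfying
\[
a\circ(b\cdot c)=(a\circ b)\cdot a^{-1}\cdot(a\circ c).
\]
It is a \emph{brace} if its additive group $(A,\cdot)$ is abelian, in which case we write $+$ for $\cdot$. The group $(A,\circ)$ is its multiplicative group.

The link between the two sides was pointed out by Rump \cite{Rump14} and exploited by Bachiller \cite{Bachiller16}; see \cite{BGST} for characteristic $0$. Using the group of flows of \cite{AG}, Smoktunowicz \cite{Smok22} obtained a correspondence for strongly nilpotent braces of order $p^k$ with $k+1<p$ and nilpotency index less than $p$. Trappeniers \cite{Trap} introduced $L$-nilpotency, which we recall in Section~\ref{sec:prelim}, and proved a functorial correspondence between post-Lie rings and skew braces of $p$-power order and $L$-nilpotency class less than $p$. It covers all skew braces of order $p^k$ with $k<p$ \cite[Theorem 1.1]{Trap}, and it is the closest predecessor of the present work. The constructions of \cite{SS} and, for large exponents $k$, of \cite{Smok24a,Smok24b} are of a different nature, since they recover only a quotient of the brace.

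A skew brace of order $p^p$ can have $L$-nilpotency class $p$. The formulas of \cite{Trap} then require a division by $p$, and the correspondence they describe, which respects both the additive and the multiplicative structure, really does break down (Example~\ref{ex:twist}). We show that a correspondence survives if the additive structure is allowed to change.

In Section~\ref{sec:products} we modify the term of degree $p$ of the Baker--Campbell--Hausdorff formula so that it can be evaluated on a nilpotent product of two Lie rings. In Section~\ref{sec:corr} we encode post-Lie rings and skew braces by the same ideals of such a product. This gives the following result, proved in a more precise form as Theorem~\ref{thm:corr}.

\begin{theorem}\label{thm:class}
Let $p$ be a prime. There is an isomorphism of categories, which is the identity on underlying sets and maps, between
\begin{itemize}
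\item post-Lie rings $(\fa,\tr)$ of $p$-power order and $L$-nilpotency class at most $p$ such that $\fa^\circ$ has class less than $p$, and
\item skew braces $(A,\cdot,\circ)$ of $p$-power order and $L$-nilpotency class at most $p$ such that $(A,\circ)$ has class less than $p$.
\end{itemize}
It matches pre-Lie rings with braces, and $(A,\circ)$ is the Lazard group of $\fa^\circ$.
\end{theorem}

In $L$-nilpotency class less than $p$ the condition on $\fa^\circ$ and $(A,\circ)$ is automatic, and we recover the correspondence of \cite{Trap} up to natural isomorphism. In Sections~\ref{sec:skew} and~\ref{sec:braces} we show that nothing of the kind exists in order $p^{p+1}$. Altogether we obtain our main theorem.

\begin{theorem}\label{thm:main}
For a prime $p$ and $k\geq1$ the following are equivalent.
\begin{enumerate}
\item $k\leq p$.
\item The category of skew braces of order dividing $p^k$ is equivalent to the category of left nilpotent post-Lie rings of order dividing $p^k$ whose underlying Lie ring is nilpotent.
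\item The category of braces of order dividing $p^k$ is equivalent to the category of left nilpotent pre-Lie rings of order dividing $p^k$.
\item On a set of size $p^k$ there is a bijection between the skew brace structures and the post-Lie ring structures as in \textup{(2)}, such that corresponding structures have the same automorphisms.
\end{enumerate}
\end{theorem}

The equivalences in (2) and (3) are not assumed to respect underlying sets or to extend any known construction. For $p=2$ and $k=3$ we show that even the numbers of isomorphism classes differ; for odd $p$ we make no claim about these numbers. We deal only with finite structures, whereas \cite{Trap} also treats complete filtered ones.

\section{Preliminaries}\label{sec:prelim}
We fix a prime $p$. Unless they are explicitly constructed otherwise, groups, Lie rings, post-Lie rings and skew braces have finite $p$-power order. The lower central series of a group or Lie ring is denoted by $\gamma^i$, and group commutators are $[g,h]=ghg^{-1}h^{-1}$.

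By a \emph{Lie polynomial} we mean an element of a free nilpotent Lie $\Q$-algebra of class $p$; thus terms of degree greater than $p$ are discarded. It is \emph{integral} if it lies in the $\Z_{(p)}$-subalgebra generated by the variables. This subalgebra is free nilpotent of class $p$ over $\Z_{(p)}$. Hence integral Lie polynomials can be evaluated in every Lie ring of class at most $p$, and identities between them remain valid there. A free Lie ring is a direct summand of the free associative ring \cite{Reutenauer}. So a Lie polynomial is integral as soon as its associative expansion has coefficients in $\Z_{(p)}$.

Write the Baker--Campbell--Hausdorff series as
\[
\BCH(x,y)=H(x,y)+h(x,y),
\]
where $H$ is the part of degree less than $p$ and $h$ is homogeneous of degree $p$. The polynomial $H$ is integral. We use Lazard's theorem in the following form \cite{Khukhro,Lazard}.

\begin{theorem}\label{thm:lazard}
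The assignment $\fg\mapsto\Laz(\fg)=(\fg,H)$ is an isomorphism from the category of Lie rings of class less than $p$ to the category of groups of class less than $p$. It is the identity on maps, and it identifies sub Lie rings with subgroups and ideals with normal subgroups.
\end{theorem}

We need two further integral Lie polynomials,
\[
\Ad(x,y)=\sum_{n=0}^{p-1}\frac1{n!}\ad_x^n(y),\qquad C(x,y)=H(\Ad(x,y),-y).
\]
The first is the conjugate of $y$ by $x$ for the group law $\BCH$. Since $h(y,-y)=0$, the second is the commutator of $x$ and $y$ for that law. In particular $C(x,y)$ is $[x,y]$ plus terms of higher degree.

\begin{lemma}\label{lem:vanish}
Let $u,v$ be elements of a Lie ring $\fg$ of class at most $p$. Then $H(u,-v)=0$ if and only if $u=v$, and $C(u,v)=0$ if and only if $[u,v]=0$.
\end{lemma}
\begin{proof}
Let $w=u-v$ in the first case and $w=[u,v]$ in the second, and let $J$ be the ideal generated by $w$. The expression under consideration is congruent to $w$ modulo $[\fg,J]$. It therefore vanishes if $w=0$. Conversely, if it vanishes then $J=[\fg,J]$, so $J=0$.
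\end{proof}

We now recall some notions from \cite[Sections 3 and 4]{Trap}. For a post-Lie ring, $L^1(\fa)=\fa$ and $L^{i+1}(\fa)$ is the additive span of all $x\tr y$ and $[x,y]$ with $x\in\fa$, $y\in L^i(\fa)$. For a skew brace put $\lambda_a(b)=a^{-1}\cdot(a\circ b)$ and $a*b=\lambda_a(b)\cdot b^{-1}$. Then $L^1(A)=A$, and $L^{i+1}(A)$ is the subgroup of $(A,\cdot)$ generated by all $a*b$ and $[a,b]$ with $a\in A$, $b\in L^i(A)$. The structure is \emph{$L$-nilpotent of class at most $k$} if $L^{k+1}$ is trivial. A post-Lie ring is $L$-nilpotent precisely when it is left nilpotent and $\fa$ is nilpotent \cite[Section 3]{Trap}.

Using the actions $\cL$ and $\lambda$ we form the semidirect products
\[
\ft=\fa\rtimes\fa^\circ,\qquad T=(A,\cdot)\rtimes(A,\circ).
\]
We identify $\fa$ and $(A,\cdot)$ with the first factors. The maps $x\mapsto(x,x)$ are homomorphisms $\fa^\circ\to\ft$ and $(A,\circ)\to T$. The \emph{strong left ideals} are the ideals of $\ft$ contained in $\fa$, respectively the normal subgroups of $T$ contained in $(A,\cdot)$. They are sub post-Lie rings, respectively sub skew braces. The \emph{ideals} are the kernels of homomorphisms. The next lemma is essentially contained in \cite{Trap}.

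\begin{lemma}\label{lem:series}
We have $\gamma^i(T)=L^i(A)\rtimes\gamma^i(A,\circ)$ and $\gamma^i(A,\circ)\subseteq L^i(A)$, and likewise for $\ft$. Hence the $L$-nilpotency class equals the nilpotency class of $T$, respectively $\ft$.
\end{lemma}
\begin{proof}
By definition $L^{i+1}(A)=[T,L^i(A)]$. The three subgroups lemma gives $[\gamma^i(T),A]\subseteq L^{i+1}(A)$, and the formula for $\gamma^i(T)$ follows by induction. If $a\in\gamma^i(A,\circ)$ then $(a,a)\in\gamma^i(T)$, so $a\in L^i(A)$. For $\ft$ one uses the Jacobi identity in the same way.
\end{proof}

In particular, every skew brace of $p$-power order is $L$-nilpotent.

\section{Nilpotent products}\label{sec:products}
Let $\fg_0,\fg_1$ be Lie rings of class less than $p$. Let $P=P(\fg_0,\fg_1)$ be their free product modulo $\gamma^{p+1}$, that is, their coproduct among Lie rings of class at most $p$. It is finite of $p$-power order. The analogous construction for groups is Golovin's nilpotent product \cite{Golovin}. Our aim is to put this group on the set $P$.

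Each $\fg_i$ embeds in $P$ as a retract. We write $u\mapsto u_i$ for the retraction onto $\fg_i$ that kills the other factor. Then
\begin{equation}\label{eq:split}
u\equiv u_0+u_1\pmod{\gamma^2(P)}.
\end{equation}
For pairs of variables $\bx=(x_0,x_1)$ and $\by=(y_0,y_1)$ put $q(\bx)=h(x_0,x_1)$ and
\begin{equation}\label{eq:c}
\begin{aligned}
c(\bx,\by)={}&h(x_0+x_1,y_0+y_1)-h(x_0,y_0)-h(x_1,y_1)\\
&+q(\bx)+q(\by)-q(\bx+\by).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:integral}
The Lie polynomial $c$ is integral.
\end{lemma}
\begin{proof}
Comparing the terms of degree $p$ in $\exp(x)\exp(y)=\exp(\BCH(x,y))$ gives the classical congruence
\[
h(x,y)\equiv\frac{x^p+y^p-(x+y)^p}{p!}
\]
modulo associative polynomials with coefficients in $\Z_{(p)}$. Consequently, the three terms of \eqref{eq:c} with a plus sign add up to
\[
\frac{x_0^p+x_1^p+y_0^p+y_1^p-(x_0+x_1+y_0+y_1)^p}{p!}
\]
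modulo such polynomials, and so do the three terms that are subtracted.
\end{proof}

For $u,v\in P$ we abbreviate $c((u_0,u_1),(v_0,v_1))$ to $c(u,v)$ and define
\[
u\star v=H(u,v)+c(u,v).
\]
We will use two facts repeatedly. The value of a homogeneous integral Lie polynomial of degree $p$ at elements of $P$ is central and depends only on their classes modulo $\gamma^2(P)$. It is zero if all these elements lie in $\fg_0$, or all lie in $\fg_1$.

\begin{proposition}\label{prop:group}
The set $P$ is a group under $\star$, and $\Laz(\fg_0)$ and $\Laz(\fg_1)$ are subgroups. For $u,v\in P$,
\[
u\star v\star u^{-1}=\Ad(u,v),\qquad [u,v]_\star=C(u,v).
\]
Moreover, $x\star y=H(x,y)$ for $x\in\fg_0$ and $y\in\fg_1$.
\end{proposition}
\begin{proof}
Write $\partial f(x,y,z)=f(x,y)+f(x+y,z)-f(y,z)-f(x,y+z)$. The associativity of $\BCH$ says that
\[
H(H(x,y),z)-H(x,H(y,z))=-\partial h(x,y,z),
\]
so $\partial h$ is integral. The terms involving $q$ cancel in $\partial c$, which leaves the identity of integral Lie polynomials
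\[
\partial c(\bx,\by,\bz)=\partial h(x_0+x_1,y_0+y_1,z_0+z_1)-\partial h(x_0,y_0,z_0)-\partial h(x_1,y_1,z_1).
\]
When we evaluate this in $P$ the last two terms vanish. By \eqref{eq:split} we get $\partial c(u,v,w)=\partial h(u,v,w)$, and therefore
\[
(u\star v)\star w-u\star(v\star w)=-\partial h(u,v,w)+\partial c(u,v,w)=0.
\]
The element $0$ is neutral and $-u-c(u,-u)$ is a right inverse of $u$, so $P$ is a group. The polynomial $c$ is zero after each of the substitutions $x_1=y_1=0$, $x_0=y_0=0$ and $x_1=y_0=0$. This proves the claim on $\Laz(\fg_i)$ and the last assertion.

Put $h'(x,y)=h(x,y)-h(y,x)$. From $\BCH(x,y)=\BCH(\Ad(x,y),x)$ we obtain
\[
H(x,y)-H(\Ad(x,y),x)=-h'(x,y),
\]
so $h'$ is integral. As before, \eqref{eq:c} yields $c(u,v)-c(v,u)=h'(u,v)$ in $P$. Since $\Ad(u,v)\equiv v$ modulo $\gamma^2(P)$, it follows that $u\star v=\Ad(u,v)\star u$.

Finally, $C$ has no linear term, so $H(C(x,y),y)=\BCH(C(x,y),y)=\Ad(x,y)$. Also $c(C(u,v),v)=0$. Hence $C(u,v)\star v=\Ad(u,v)$, which is the formula for the commutator.
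\end{proof}

\begin{proposition}\label{prop:ideals}
The ideals of the Lie ring $P$ are exactly the normal subgroups of $(P,\star)$. If $R$ is an ideal and $u,v\in P$, then $[u,v]\in R$ if and only if $[u,v]_\star\in R$. In particular, $[I,J]=[I,J]_\star$ for all ideals $I,J$.
\end{proposition}
\begin{proof}
Let $R$ be an ideal and $Z_R=\{u\in P\mid[u,P]\subseteq R\}$. Let $u,v\in Z_R$. By \eqref{eq:split} we may replace $u_1$ by $u-u_0$ and $v_1$ by $v-v_0$ in $c(u,v)$. As $u$ and $v$ are central modulo $R$, this gives
\[
c(u,v)\equiv c\bigl((u_0,-u_0),(v_0,-v_0)\bigr)\pmod R.
\]
The right-hand side is zero, because all its arguments lie in $\fg_0$. Thus $u\star v\equiv u+v$ modulo $R$. So $Z_R$ is a subgroup of the finite group $(P,\star)$, and the quotient map
\begin{equation}\label{eq:ZR}
(Z_R,\star)\to(Z_R/R,+)
\end{equation}
is a homomorphism with kernel $R$. Hence $R$ is a subgroup. It is normal by the conjugation formula in Proposition~\ref{prop:group}. The second assertion follows from the commutator formula and Lemma~\ref{lem:vanish} applied to $P/R$.

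Conversely, let $N$ be a non-trivial normal subgroup. Since $(P,\star)$ is a $p$-group, $R=[P,N]_\star$ is a smaller normal subgroup. By induction on $|N|$ we may assume that $R$ is an ideal. The second assertion gives $R\subseteq N\subseteq Z_R$. So $N$ is the preimage of a subgroup under \eqref{eq:ZR}, and therefore an ideal.

The last statement follows, because $[I,J]$ and $[I,J]_\star$ are contained in the same ideals.
\end{proof}

A pair of homomorphisms $\fg_i\to\fg_i'$ induces a homomorphism $P(\fg_0,\fg_1)\to P(\fg_0',\fg_1')$ of Lie rings. It commutes with the retractions, so it is also a homomorphism for $\star$.

\begin{theorem}\label{thm:product}
The group $(P,\star)$ is the coproduct of $\Laz(\fg_0)$ and $\Laz(\fg_1)$ among groups of class at most $p$.
\end{theorem}
\begin{proof}
Let $Q(\fg_0,\fg_1)$ denote this coproduct. By Proposition~\ref{prop:ideals}, the group $(P,\star)$ has class at most $p$ and commutator subgroup $\gamma^2(P)$. Modulo $\gamma^2(P)$ the operation $\star$ is addition, so by \eqref{eq:split} the group is generated by $\Laz(\fg_0)$ and $\Laz(\fg_1)$. We obtain a surjection $Q(\fg_0,\fg_1)\to(P,\star)$.

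Suppose first that, for some $N$, each $\fg_i$ is free on a finite set $X_i$ in the variety of Lie rings of class less than $p$ annihilated by $p^N$. Consider the graded Lie ring of the lower central series of $Q(\fg_0,\fg_1)$. It has class at most $p$, is generated by $X_0\cup X_1$ and is annihilated by $p^N$. Every bracket of $p$ elements of $X_i$ vanishes in it, because $\Laz(\fg_i)$ has class less than $p$. So it is generated by homomorphic images of $\fg_0$ and $\fg_1$, and hence is a quotient of $P$. Therefore $|Q(\fg_0,\fg_1)|\leq|P|$, and our surjection is bijective.

In general write $\fg_i=\ff_i/\fr_i$ with $\ff_i$ free as above. The map $P(\ff_0,\ff_1)\to P$ is a surjective homomorphism for both structures, and its kernel is the ideal generated by $\fr_0\cup\fr_1$. By Proposition~\ref{prop:ideals} this is the normal subgroup generated by $\fr_0\cup\fr_1$. By the first case, the quotient by this normal subgroup is $Q(\fg_0,\fg_1)$.
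\end{proof}

\section{A correspondence between post-Lie rings and skew braces}\label{sec:corr}
It is well known that a skew brace is determined by the group $T$ together with its two copies of $(A,\circ)$; see \cite{BE,BEPP} for this point of view. We use it to present $T$ as a quotient of a nilpotent product.

Let $\fg$ be a Lie ring of class less than $p$, write $G=(\fg,\circ)$ for $\Laz(\fg)$, and let $P=P(\fg,\fg)$ with inclusions $\iota_0,\iota_1\colon\fg\to P$. Let $\nabla\colon P\to\fg$ be the Lie homomorphism that is the identity on both factors, and let $K$ be its kernel. Since $\nabla$ kills the values of $c$, it is also a group homomorphism $(P,\star)\to G$. Define maps $d,\pi\colon\fg\to K$ by
\[
d(x)=\iota_0(x)-\iota_1(x),\qquad \pi(x)=\iota_0(x)\star\iota_1(x)^{-1}=H(\iota_0(x),-\iota_1(x)).
\]
The map $d$ is additive, and a direct computation gives
\begin{align}
d([x,y])&=[d(x),d(y)]+[\iota_1(x),d(y)]-[\iota_1(y),d(x)],\label{eq:d}\\
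\pi(x\circ y)&=\pi(x)\star\iota_1(x)\star\pi(y)\star\iota_1(x)^{-1}.\label{eq:pi}
\end{align}

\begin{lemma}\label{lem:admissible}
For every ideal $S$ of $P$ we have $d^{-1}(S)=\pi^{-1}(S)$. If $R\subseteq K$ is an ideal of $P$, then $d$ induces a bijection from $\fg$ onto the Lie ring $K/R$ if and only if $\pi$ induces a bijection from $G$ onto the group $K/R$.
\end{lemma}
\begin{proof}
The first statement is Lemma~\ref{lem:vanish} for $P/S$. The map induced by $d$ is injective if and only if $d^{-1}(R)=\{0\}$. By \eqref{eq:pi}, the map induced by $\pi$ is injective if and only if $\pi^{-1}(R)=\{0\}$. Both quotients have $|K|/|R|$ elements.
\end{proof}

\begin{definition}
An ideal $R\subseteq K$ of $P$ is \emph{admissible} if it satisfies the equivalent conditions of Lemma~\ref{lem:admissible}.
\end{definition}

\begin{proposition}\label{prop:bijection}
The admissible ideals of $P$ are in bijection with each of the following sets.
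\begin{enumerate}
\item The post-Lie rings $(\fa,\tr)$ of $L$-nilpotency class at most $p$ with $\fa^\circ=\fg$.
\item The skew braces $(A,\cdot,\circ)$ of $L$-nilpotency class at most $p$ with $(A,\circ)=G$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Given $(\fa,\tr)$, the Lie ring $\ft$ has class at most $p$ by Lemma~\ref{lem:series}. So there is a homomorphism $P\to\ft$ with
\[
\iota_0(x)\mapsto(x,x),\qquad\iota_1(x)\mapsto(0,x).
\]
Its composite with the second projection is $\nabla$, and it sends $d(x)$ to $(x,0)$. Hence it is surjective and its kernel is admissible.

Conversely, let $R$ be admissible. Use $d$ to transport the bracket of $K/R$ to the additive group of $\fg$, and call the resulting Lie ring $\fa$. Define $\tr$ by $d(x\tr y)\equiv[\iota_1(x),d(y)]$ modulo $R$. Then $x\mapsto\cL_x$ is an action of $\fg$ on $\fa$ by derivations. Equation \eqref{eq:d} says that $\{-,-\}$ is the bracket of $\fg$. So $(\fa,\tr)$ is a post-Lie ring with $\fa^\circ=\fg$. Moreover $P/R$ is the semidirect sum of $K/R$ and $\iota_1(\fg)$. It is therefore isomorphic to $\ft$, with $\iota_0$ and $\iota_1$ corresponding to the two maps above. This shows that the $L$-nilpotency class is at most $p$ and that the two constructions are mutually inverse.

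(2) Given a skew brace, Lemma~\ref{lem:series} and Theorem~\ref{thm:product} provide a homomorphism $(P,\star)\to T$ with $\iota_0(x)\mapsto(x,x)$ and $\iota_1(x)\mapsto(1,x)$. It sends $\pi(x)$ to $(x,1)$. As in (1) it is surjective, and its kernel is an admissible ideal by Proposition~\ref{prop:ideals}.

Conversely, let $R$ be admissible. Use $\pi$ to transport the group structure of $K/R$ to an operation $\cdot$ on $G$, and to transport conjugation by $\iota_1(x)$ to an automorphism $\lambda_x$ of $(G,\cdot)$. Then \eqref{eq:pi} reads $x\circ y=x\cdot\lambda_x(y)$, so we have a skew brace. The group $P/R$ is isomorphic to $T$, and we conclude as in (1).
\end{proof}

Let $(\fa,\tr)$ be a post-Lie ring of $L$-nilpotency class at most $p$ such that $\fa^\circ$ has class less than $p$. We denote by $\bB(\fa,\tr)$ the skew brace with multiplicative group $\Laz(\fa^\circ)$ that has the same admissible ideal.

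\begin{theorem}\label{thm:corr}
The construction $\bB$ is an isomorphism between the two categories of Theorem~\ref{thm:class}, and it is the identity on underlying sets and maps. If $A=\bB(\fa,\tr)$, then:
\begin{enumerate}
\item the sub post-Lie rings, strong left ideals and ideals of $(\fa,\tr)$ are the sub skew braces, strong left ideals and ideals of $A$, respectively;
\item $L^i(\fa)=L^i(A)$ and $\gamma^i(\fa)=\gamma^i(A,\cdot)$ for all $i\geq1$. In particular, $(\fa,\tr)$ is a pre-Lie ring if and only if $A$ is a brace.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lazard} and Proposition~\ref{prop:bijection}, $\bB$ is bijective on objects. Take two objects, given by pairs $(\fg,R)$ and $(\fg',R')$, and a map $f\colon\fg\to\fg'$. It is a homomorphism of post-Lie rings if and only if $f\times f\colon\ft\to\ft'$ is a homomorphism. Since $\ft=P/R$, this holds if and only if $f$ is a Lie homomorphism $\fg\to\fg'$ and the induced map $P(\fg,\fg)\to P(\fg',\fg')$ sends $R$ into $R'$. The same reasoning applies to the skew braces and leads to the same condition, because the induced maps of Lie rings and of groups coincide. So the morphisms on both sides are the same maps.

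Both categories are closed under substructures and quotients. Substructures are the images of morphisms and ideals are their kernels, so these agree. The strong left ideals are the sets $d^{-1}(S)$, respectively $\pi^{-1}(S)$, where $S$ runs over the ideals of $P$ with $R\subseteq S\subseteq K$. They agree by Lemma~\ref{lem:admissible}.

On the Lie side, $L^i$ and $\gamma^i$ correspond to the ideals $S$ generated by $R$ together with $[P,[P,\dots,[P,K]\dots]]$ and $\gamma^i(K)$, respectively. The same description with group commutators holds for $A$. Now (2) follows from Proposition~\ref{prop:ideals}.
\end{proof}

\begin{corollary}\label{cor:pp}
Statement \textup{(1)} of Theorem~\ref{thm:main} implies statements \textup{(2)}, \textup{(3)} and \textup{(4)}.
\end{corollary}
\begin{proof}
Consider a skew brace or an $L$-nilpotent post-Lie ring of order at most $p^p$. The series $L^i$ decreases strictly until it becomes trivial, so the $L$-nilpotency class is at most $p$. By Lemma~\ref{lem:series}, $(A,\circ)$, respectively $\fa^\circ$, is nilpotent. Having order at most $p^p$, it has class less than $p$. So Theorem~\ref{thm:corr} applies.
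\end{proof}

\begin{remark}
Suppose that $(\fa,\tr)$ has $L$-nilpotency class less than $p$. Then $P\to\ft$ kills the values of $c$, so it is a group homomorphism onto $\Laz(\ft)$. It sends $\pi(x)$ to $H((x,x),(0,-x))=(W(x),0)$, where $W$ is the map of \cite[Section 5]{Trap}. Thus $W$ is an isomorphism from the additive group of $\bB(\fa,\tr)$ to $\Laz(\fa)$. It is shown there that $W$ also maps $\Laz(\fa^\circ)$ isomorphically onto the multiplicative group of the skew brace $\mathbf S(\fa,\tr)$ constructed in that paper, whose additive group is $\Laz(\fa)$. Hence $W$ is a natural isomorphism from $\bB$ to $\mathbf S$.
\end{remark}

From now on $\zeta$ is a primitive complex $p$-th root of unity and $\fp=(\zeta-1)$ is the prime of $\Z[\zeta]$ above $p$, so that $(p)=\fp^{p-1}$.

\begin{example}\label{ex:twist}
Let $A$ be a brace of order $p^n$ and $L$-nilpotency class $n$ whose multiplicative group is elementary abelian. Then $A$ is a commutative nilpotent ring under $+$ and $*$ \cite{Rump07}. It is generated by one element $t$, and $(1+t)^p=1$. So it is a quotient of the augmentation ideal of $\Z[C_p]$, and hence $A\cong\fp/\fp^{n+1}$.

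In particular, $\bB$ sends the pre-Lie ring $x\F_p[x]/(x^{p+1})$ of order $p^p$ to $\fp/\fp^{p+1}$, whose additive group has exponent $p^2$. No brace of this order and class has both groups elementary abelian, so the change of additive group is forced.

For $n=p+1$ there is no such brace at all, because $(1+t^2)^p=1+pt^2\neq1$ in $\Z[\zeta]/\fp^{p+2}$. Thus $x\F_p[x]/(x^{p+2})$ has no counterpart, and Theorem~\ref{thm:corr} does not extend to $L$-nilpotency class $p+1$.
\end{example}

\section{Skew braces of order greater than \texorpdfstring{$p^p$}{p\^{}p}}\label{sec:skew}
For $k>p$ let $M=\Z[\zeta]/\fp^{k-1}$, and let $G_k=M\rtimes\langle t\rangle$, where $t$ has order $p$ and acts as multiplication by $\zeta$. This is the standard group of maximal class and order $p^k$. All elements outside $M$ have order $p$, while $M$ contains an element $m$ of order $p^2$. We regard $G_k$ as a trivial skew brace, that is, with $\circ$ equal to $\cdot$.

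\begin{proposition}\label{prop:sets}
If $k>p$, then no post-Lie ring on the set $G_k$ has the same automorphisms as $G_k$. Hence statement \textup{(4)} of Theorem~\ref{thm:main} fails.
\end{proposition}
\begin{proof}
The automorphism $\alpha$ of $G_k$ that fixes $M$ pointwise and sends $t$ to $mt$ has order $p^2$ and exactly $p^{k-1}$ fixed points. Suppose that $\alpha$ preserves an abelian group structure on the set $G_k$. Then the image of $\alpha-\id$ has order $p$, and $\alpha$ acts trivially on this image. So $(\alpha-\id)^2=0$ and $\alpha^p=\id+p(\alpha-\id)=\id$, a contradiction.
\end{proof}

As $G_{p+1}$ has class $p$, this also shows that the conditions on $\fa^\circ$ and $(A,\circ)$ cannot be dropped from Theorem~\ref{thm:class}.

To deal with arbitrary equivalences we first see what they preserve.

\begin{lemma}\label{lem:equivalence}
An equivalence as in statement \textup{(2)} or \textup{(3)} of Theorem~\ref{thm:main} preserves orders, lattices of substructures, ideals and quotients.
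\end{lemma}
\begin{proof}
These categories have a zero object, and categorical kernels are the usual ones. A morphism is injective if and only if its kernel is zero. It is surjective if and only if it does not factor through a proper substructure. So substructures, ideals and quotients are preserved. Every subgroup between $L^{i+1}$ and $L^i$ is a strong left ideal. Hence an object has order $p^n$ if and only if its longest chain of substructures has length $n$.
\end{proof}

In particular, an equivalence for some $k>p$ restricts to an equivalence for $k=p+1$.

\begin{proposition}\label{prop:skewodd}
If $p$ is odd and $k>p$, then statement \textup{(2)} of Theorem~\ref{thm:main} fails.
\end{proposition}
\begin{proof}
Suppose that $G_{p+1}$ corresponds to $(\fa,\tr)$ under an equivalence. Since $G_{p+1}$ is generated by its substructures of order $p$, so is $\fa$. The elements annihilated by $p$ form a sub post-Lie ring, so $p\fa=0$.

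The subgroup $\langle m\rangle$ corresponds to a sub post-Lie ring $\mathfrak b$ of order $p^2$. It has a unique substructure of order $p$, and an automorphism $\sigma$ of order $2$ that acts non-trivially on this substructure. The fixed points of $\sigma$ form a substructure, which must be zero. Since $p$ is odd, $\sigma=-\id$. This forces both products of $\mathfrak b$ to vanish. Then all subgroups of $\mathfrak b$ are substructures, so $\mathfrak b$ is cyclic. This contradicts $p\fa=0$.
\end{proof}

For $p=2$ we count. Up to isomorphism there are $27$ braces and $47$ skew braces of order $8$ \cite{Bachiller15,GV}.

\begin{proposition}\label{prop:two}
Up to isomorphism there are at least $28$ left nilpotent pre-Lie rings and at least $52$ $L$-nilpotent post-Lie rings of order $8$. Hence statements \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:main} fail for $p=2$ and $k>2$.
\end{proposition}
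\begin{proof}
We list four families. The parameters $\alpha,\beta,\delta,\eta$ lie in $\{0,1\}$. Products and brackets of generators that are not listed, and do not follow by antisymmetry of the bracket, are zero.

(a) The group $\Z/8$ with $x\tr y=2^jxy$ for $j=1,2,3$. This gives $3$ pre-Lie rings.

(b) Take $\F_2^3$ with a non-zero element $z$, or $\Z/4\oplus\Z/2$ with $z=(2,0)$. For a bilinear form $\omega$ on $\fa/\langle z\rangle\cong\F_2^2$ put $x\tr y=\omega(x,y)z$ and $[x,y]=\delta\det(x,y)z$. The isomorphism class determines $\delta$ and the orbit of $\omega$, under $\mathrm{GL}_2(\F_2)$ in the first case and under a subgroup of order $2$ in the second. Each non-identity element of $\mathrm{GL}_2(\F_2)$ fixes $4$ of the $16$ forms, so there are $6$ and $10$ orbits, respectively. This gives $32$ post-Lie rings, of which $16$ are pre-Lie.

(c) Take generators $e_1,e_2,e_3$ with $2e_1=\eta e_3$ and $2e_2=2e_3=0$, and put
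\[
e_1\tr e_1=e_2,\quad e_1\tr e_2=\alpha e_3,\quad e_2\tr e_1=\beta e_3,\quad[e_1,e_2]=\delta e_3,
\]
where the four parameters are not all zero. Here $2\fa+L^2(\fa)=\langle e_2,e_3\rangle$. For any $x$ outside this subgroup and $y=x\tr x$, the elements $x\tr y$, $y\tr x$, $[x,y]$, $2x$ equal $\alpha e_3$, $\beta e_3$, $\delta e_3$, $\eta e_3$. So the parameters are invariants. This gives $15$ post-Lie rings, of which $7$ are pre-Lie.

(d) Take $\F_2^3$ with zero bracket and
\[
e_1\tr e_1=\eta e_3,\quad e_1\tr e_2=e_2\tr e_1=e_3,\quad e_3\tr e_1=e_2.
\]
The only non-zero commutators among the basis elements and their left multiplications are $\{e_1,e_3\}=e_2$ and $[\cL_{e_1},\cL_{e_3}]=\cL_{e_2}$, so this is a pre-Lie ring. There is an $x\notin L^2(\fa)$ with $x\tr x=0$ if and only if $\eta=0$. This gives $2$ pre-Lie rings.

In (b) and (c) the axioms hold because $\{\fa,\fa\}$ acts trivially, the left multiplications commute, and both sides of the derivation rule vanish on generators. All members are $L$-nilpotent. Family (a) is singled out by its additive group. In (b) the subgroup $2\fa+L^2(\fa)$ has order at most $2$, whereas in (c) and (d) it has order $4$. In (c) the element $e_3$ annihilates $\fa$ from both sides, and in (d) there is no such non-zero element. The totals are $3+16+7+2=28$ and $3+32+15+2=52$. The last assertion follows from Lemma~\ref{lem:equivalence}.
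\end{proof}

\section{Braces of order \texorpdfstring{$p^{p+1}$}{p\^{}(p+1)}}\label{sec:braces}
It remains to disprove statement (3) of Theorem~\ref{thm:main} for $k=p+1$ and $p$ odd, so let $p$ be odd. We single out a class of objects by categorical properties and show that it has fewer members among braces than among pre-Lie rings. To treat both at once, we also write $*$ for the product of a pre-Lie ring. For subsets $X,Y$, we write $X*Y$ for the additive span of the products.

\begin{definition}
Let $E$ be a brace or a left nilpotent pre-Lie ring, and let $U\leq\Aut(E)$. The pair $(E,U)$ is \emph{special} if the following hold.
\begin{enumerate}
\item[(S1)] The ideals of $E$ form a chain $E=E_1\supset E_2\supset\dots\supset E_{p+2}=0$ with factors of order $p$.
\item[(S2)] There is an isomorphism $\chi\colon U\to\F_p^\times$ such that each $\sigma\in U$ acts on $E_i/E_{i+1}$ as multiplication by $\chi(\sigma)^i$.
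\item[(S3)] Some automorphism of $E$ is trivial on $E/E_2$ but not on $E/E_3$.
\end{enumerate}
We denote by $N_0$ and $N_1$ the numbers of isomorphism classes of special pairs in which $E$ is a pre-Lie ring and a brace, respectively.
\end{definition}

There is just one object of order $p$ on each side, and its automorphism group is $\F_p^\times$. An equivalence induces an automorphism of this group, which commutes with taking $i$-th powers. So by Lemma~\ref{lem:equivalence} an equivalence would give $N_0=N_1$. We will prove that $N_1<N_0$.

Call a descending chain of ideals $E=E_1\supseteq E_2\supseteq\cdots$ that reaches $0$ a \emph{strong filtration} if $E_i*E_j\subseteq E_{i+j}$ for all $i,j$. In that case $*$ makes $\gr E=\bigoplus E_i/E_{i+1}$ a graded pre-Lie ring. For braces, finite or not, this is due to Iyudu \cite{Iyudu}, and we recall the reason. Biadditivity follows from
\begin{equation}\label{eq:brace}
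(u\circ u')*v=u*v+u'*v+u*(u'*v).
\end{equation}
For $u\in E_i$ and $v\in E_j$ write $u\circ v=v\circ u\circ w$. Then $w\equiv u*v-v*u$ modulo $E_{i+j+1}$, and the pre-Lie identity follows from $\lambda_u\lambda_v-\lambda_v\lambda_u=\lambda_v\lambda_u(\lambda_w-\id)$.

\begin{lemma}\label{lem:special}
If $(E,U)$ is special, then the $E_i$ form a strong filtration, and $E*E_i+E_i*E\not\subseteq E_{i+2}$ for $1\leq i\leq p$.
\end{lemma}
\begin{proof}
An ideal of order $p$ is killed by all left multiplications and is central in the multiplicative group, respectively in $E^\circ$. Hence $E*E_i+E_i*E\subseteq E_{i+1}$. Suppose that this sum lies in $E_{i+2}$ for some $i\leq p$. Then every subgroup of $E_i/E_{i+2}$ is an ideal of $E/E_{i+2}$. As $\chi^i\neq\chi^{i+1}$, the group $E_i/E_{i+2}$ is the direct sum of two eigenspaces of $U$, contrary to (S1). This proves the second claim. In particular, the ideal $E*E$ equals $E_2$.

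Suppose that $E_i*E_j\not\subseteq E_{i+j}$, with $i+j$ as large as possible. Let $n$ be maximal with $E_i*E_j\subseteq E_n$, so that $\max(i,j)<n\leq p+1$ and $n<i+j$. By the choice of $i+j$, and by \eqref{eq:brace} in the case of braces, $*$ induces a non-zero biadditive map
\[
E_i/E_{i+1}\times E_j/E_{j+1}\to E_n/E_{n+1}.
\]
It is $U$-equivariant, so $n\equiv i+j$ modulo $p-1$. Hence $\max(i,j)<n\leq i+j-(p-1)$, which forces $i=j=p$.

However, let $u\in E_p$. Its commutators in the multiplicative group, respectively in $E^\circ$, lie in $E_{p+1}$, which acts trivially. So $u*(v*w)=v*(u*w)=0$ for all $v,w\in E$. Thus $E_p*E_2=0$, a contradiction.
\end{proof}

We next describe the free objects on one generator. Let $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_{p+1}$ be the free pre-Lie $\Z_p$-algebra on a generator $a$, modulo the terms of degree greater than $p+1$. It is a free $\Z_p$-module with a basis of rooted trees \cite{DL}. Let $\ell(u)$ be the coefficient of $a$ in $u$, and put
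\[
b=a\tr a,\qquad a^{[p]}=\cL_a^{p-1}(a),\qquad\kappa=a\tr a^{[p]}-a^{[p]}\tr a\in\Lambda_{p+1}.
\]
For $u\in\Q_p\Lambda$ let $s_u$ be the pre-Lie endomorphism of $\Q_p\Lambda$ that sends $a$ to $u$.

The group of flows \cite{AG} (see also \cite[Section 5]{Trap}) makes $\Q_p\Lambda$ a brace with $\lambda_u=\exp(\cL_{\Omega(u)})$, where $\Omega$ is the inverse of $W(u)=\sum_{n\geq1}\frac1{n!}\cL_u^{n-1}(u)$. Each $s_u$ is an endomorphism of this brace. Up to degree $p$, the series $\Omega(u)$ is $-\frac1{p!}\cL_u^{p-1}(u)$ plus a polynomial with coefficients in $\Z_{(p)}$ and linear term $u$. Therefore
\begin{equation}\label{eq:flow}
u*v=u\tr v+r(u,v)+\frac{\ell(u)^p\ell(v)}{p!}\kappa,
\end{equation}
where $r$ is a pre-Lie polynomial with coefficients in $\Z_{(p)}$, linear in $v$ and of degree at least $2$ in $u$. Put
\[
b'=b+\frac{\kappa}{p!},\qquad F=\Z_pa\oplus\Z_pb'\oplus\Lambda_{\geq3}.
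\]
Since $\ell(u)^p\equiv\ell(u)$ modulo $p$, we have
\begin{equation}\label{eq:closed}
u*v\in\ell(u)\ell(v)b'+\Lambda_{\geq3}\qquad\text{for }u,v\in F.
\end{equation}
As the maps $\lambda_u$ are unipotent, $F$ is a subbrace. It has the strong filtration $F_i=F\cap\Q_p\Lambda_{\geq i}$. Taking leading terms identifies $\gr F$ with $\Lambda$.

\begin{lemma}\label{lem:free}
The brace $F$ is generated by $a$ as a $\Z_p$-module closed under $*$. If $E$ is a brace with a strong filtration such that $E_{p+2}=0$, and $e\in E$, then there is a unique homomorphism $\phi\colon F\to E$ with $\phi(a)=e$. It maps $F_i$ into $E_i$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the smallest $\Z_p$-submodule of $F\times E$ that contains $g=(a,e)$ and is closed under $*$. It is a subbrace. Put $\Gamma_1=\Gamma$, and let $\Gamma_n$ be the $\Z_p$-span of the sets $\Gamma_i*\Gamma_{n-i}$ for $0<i<n$. This is a strong filtration with $\Gamma_n\subseteq F_n\times E_n$, and $\Gamma=\Z_pg+\Gamma_2$. Additive maps between finitely generated $\Z_p$-modules are $\Z_p$-linear. So $\gr\Gamma$ is a pre-Lie $\Z_p$-algebra generated by the class of $g$.

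We obtain a surjection $\Lambda\to\gr\Gamma$ whose composite with $\gr\Gamma\to\gr F=\Lambda$ is the identity. Both maps are thus bijective. Hence the projection $\Gamma\to F$ is an isomorphism that maps $\Gamma_n$ onto $F_n$, and all claims follow.
\end{proof}

In particular, $s_u(F)\subseteq F$ for $u\in F$.

Let $\cJ$ be the finite set of graded ideals $J$ of $\Lambda$ such that, with $\fe=\Lambda/J$:
\begin{enumerate}
\item[(J1)] $\fe_1,\dots,\fe_{p+1}$ have order $p$, and $\fe_{i+1}=a\tr\fe_i+\fe_i\tr a$ for $1\leq i\leq p$;
\item[(J2)] $s_u(J)\subseteq J$ for some $u\in a+\theta b+\Lambda_{\geq3}$ with $\theta\in\Z_p^\times$.
\end{enumerate}
Note that (J1) gives $J=p\Lambda+J_{\geq3}$. Let $D$ be the derivation of $\Lambda$ with $D(a)=b$. For $u$ as in (J2) we have
\begin{equation}\label{eq:D}
s_u(y)=y+\theta D(y)\qquad\text{for }y\in\Lambda_p,
\end{equation}
so $D$ induces a map $\fe_p\to\fe_{p+1}$. For $\epsilon\in\{0,1\}$ define
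\[
Y_\epsilon(J)=\{y\in\fe_p\mid D(y)=a\tr y\ \text{ and }\ y\tr a-a\tr y=\epsilon\kappa\ \text{ in }\fe_{p+1}\}.
\]
Below we do not distinguish between $y\in\fe_p$ and a lift to $\Lambda_p$, and $\equiv$ denotes congruence modulo $J_{\geq3}$. Recall that $J_{\geq3}$ contains $p\Lambda_{\geq3}$.

\begin{proposition}\label{prop:upper}
$N_1\leq\sum_{J\in\cJ}|Y_1(J)|$.
\end{proposition}
\begin{proof}
Let $(E,U)$ be a special pair with $E$ a brace. Identify $U$ with the group of $(p-1)$-th roots of unity $t\in\Z_p$ by means of $\chi$. Say that an element of $E$ has \emph{weight} $i$ if each $t$ acts on it as multiplication by $t^i$. Since $|U|$ is prime to $p$, there is an $e\in E\setminus E_2$ of weight $1$.

Let $\phi\colon F\to E$ be given by Lemmas~\ref{lem:special} and~\ref{lem:free}, and let $I$ be its kernel. By uniqueness, $\phi$ intertwines $s_{ta}$ with the action of $t$. So $\phi(\Lambda_i)$ has weight $i$ for $i\geq3$. By Lemma~\ref{lem:special} the map $\gr\phi\colon\Lambda\to\gr E$ is surjective, and its kernel $J$ satisfies (J1). In particular $\phi(F_i)=E_i$ for all $i$.

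For $i\geq3$ the weight $i$ does not occur in $E_{i+1}$, because $i+p-1>p+1$. Hence $J_i\subseteq I$, and $I\cap\Lambda_{\geq3}=J_{\geq3}$. The elements of weight $1$ in $E_2$ form the group $\phi(\Lambda_p)$ of order $p$. So $pa-y\in I$ for a unique $y\in\fe_p$. By \eqref{eq:closed} and \eqref{eq:flow}, the ideal $I$ then contains
\[
a*(pa-y)\equiv pb'-a\tr y\qquad\text{and}\qquad(pa-y)*a\equiv pb-y\tr a.
\]
By Wilson's theorem $pb'-pb=\kappa/(p-1)!\equiv-\kappa$. Subtracting, we find $y\tr a-a\tr y=\kappa$ in $\fe_{p+1}$. Comparing indices in $F$ also gives
\[
I=\Z_p(pa-y)+\Z_p(pb'-a\tr y)+J_{\geq3}.
\]
Thus $(J,y)$ determines $(E,U)$ up to isomorphism.

Let $\tau$ be an automorphism as in (S3). Then $\tau(e)=\phi(u')$ with $u'\in a+\theta b'+\Lambda_{\geq3}$ and $\theta\in\Z_p^\times$. Since $\tau\phi=\phi s_{u'}$, the ideal $I$ is stable under $s_{u'}$. On $\Lambda_{\geq2}$ this map agrees with $s_u$, where $u=u'-\theta\kappa/p!$ lies in $a+\theta b+\Lambda_{\geq3}$. Hence $s_u$ preserves $J_{\geq3}$, and (J2) holds. Finally, by \eqref{eq:D}, the ideal $I$ contains
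\[
s_{u'}(pa-y)\equiv(pa-y)+\theta\bigl(pb'-D(y)\bigr).
\]
Therefore $D(y)=a\tr y$ in $\fe_{p+1}$, and $y\in Y_1(J)$.
\end{proof}

\begin{proposition}\label{prop:lower}
$N_0\geq\sum_{J\in\cJ}|Y_0(J)|$.
\end{proposition}
\begin{proof}
For $J\in\cJ$ and $y\in Y_0(J)$ put
\[
I=\Z_p(pa-y)+\Z_p(pb-a\tr y)+J_{\geq3}.
\]
For $v\in\Lambda$, the products of $v$ with $pa-y$ on either side are congruent to $\ell(v)(pb-a\tr y)$. Its products with $pb-a\tr y$ lie in $p\Lambda_{\geq3}$. So $I$ is an ideal of $\Lambda$, and it determines $J$ and $y$.

Let $E=\Lambda/I$ and let $E_i$ be the image of $\Lambda_{\geq i}$. Then $\gr E=\fe$. By (J1), an ideal of $E$ that meets $E_i\setminus E_{i+1}$ meets $E_j\setminus E_{j+1}$ for all $i\leq j\leq p+1$, and so contains $E_i$. This proves (S1).

Let $w\in ta+\Lambda_p$ with $t\in\Z_p^\times$. The automorphism $s_w$ multiplies $\Lambda_i$ by $t^i$ for $i\geq3$. Since $t^p$ and $t$ agree modulo $p$, we have
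\[
s_w(pa-y)\equiv t(pa-y),\qquad s_w(pb-a\tr y)\equiv t^2(pb-a\tr y).
\]
Thus $s_w(I)=I$. The maps $s_{ta}$ with $t^{p-1}=1$ induce a group $U$ satisfying (S2). For $u$ as in (J2), equation \eqref{eq:D} and $D(y)\equiv a\tr y$ give
\[
s_u(pa-y)\equiv(pa-y)+\theta(pb-a\tr y),\qquad s_u(pb-a\tr y)\equiv pb-a\tr y.
\]
So $s_u$ induces an automorphism of $E$ as required in (S3).

Finally, consider an isomorphism $\Lambda/I\to\Lambda/I'$ between two special pairs constructed in this way. It respects $\chi$, so it sends the class of $a$ to a generator of weight $1$. Such a generator is the class of some $w\in\Z_p^\times a+\Lambda_p$. Hence $I'=s_w(I)=I$.
\end{proof}

\begin{theorem}\label{thm:braces}
We have $N_1<N_0$. Hence statement \textup{(3)} of Theorem~\ref{thm:main} fails for $p$ odd and $k>p$.
\end{theorem}
\begin{proof}
For each $J\in\cJ$, the set $Y_0(J)$ is a subgroup of $\fe_p$, and $Y_1(J)$ is either empty or a coset of it. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, it suffices to find one $J$ for which $Y_1(J)$ is empty.

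Let $\fe$ be the graded $\F_p$-algebra with basis $e_1,\dots,e_{p+1}$ whose non-zero products are
\[
e_1\tr e_j=e_{j+1}\quad(1\leq j\leq p),\qquad e_i\tr e_{p+1-i}=(-1)^ie_{p+1}\quad(2\leq i\leq p).
\]
For $2\leq j<p$ we have $\{e_1,e_j\}=e_{j+1}$ and $[\cL_{e_1},\cL_{e_j}]=\cL_{e_{j+1}}$. Every other pair of basis elements has its bracket in $\F_pe_{p+1}$ and has commuting left multiplications. As $\cL_{e_{p+1}}=0$, the algebra $\fe$ is pre-Lie. It is the quotient of $\Lambda$, via $a\mapsto e_1$, by an ideal $J$ satisfying (J1).

Define $\bar D(e_j)=e_{j+1}$ for $j<p$, $\bar D(e_p)=2e_{p+1}$ and $\bar D(e_{p+1})=0$. We check the derivation rule on $e_i\tr e_j$. It is immediate unless $i+j=p$. In that case it reads $2e_{p+1}=e_2\tr e_{p-1}+e_1\tr e_p$ for $i=1$, and $0=(-1)^{i+1}e_{p+1}+(-1)^ie_{p+1}$ for $i\geq2$. So $\bar D$ is a derivation, and it is the one induced by $D$. Since $\bar D^i(v)\tr\bar D^j(w)=0$ whenever $i+j\geq p$, the map $\sum_{n<p}\bar D^n/n!$ is an automorphism of $\fe$. It sends $e_1$ to $e_1+e_2+\cdots$, so (J2) holds.

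In $\fe$ we have $a^{[p]}=e_p$ and $\kappa=e_1\tr e_p-e_p\tr e_1=2e_{p+1}\neq0$. For $y\in\fe_p$ we have $D(y)=2\,a\tr y$, so the first equation defining $Y_1(J)$ forces $y=0$. The second then fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\leq p$, then (2), (3) and (4) hold by Corollary~\ref{cor:pp}. Let $k>p$. Then (4) fails by Proposition~\ref{prop:sets}. Statements (2) and (3) fail by Proposition~\ref{prop:two} if $p=2$, and by Proposition~\ref{prop:skewodd} and Theorem~\ref{thm:braces} if $p$ is odd.
\end{proof}

By Example~\ref{ex:twist}, a correspondence in order $p^p$ that respects the $L$-nilpotency class must give up one of the two group structures. Ours keeps the multiplicative one, and we do not know whether the other choice is always possible.

\begin{question}
For $k=p$, can the equivalence in statement (2) of Theorem~\ref{thm:main} be chosen so that $(A,\cdot)\cong\Laz(\fa)$?
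\end{question}

\end{document}
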